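\documentclass{amsart}

\usepackage{amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title{On the Rees algebra of the module of differentials of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fitt}{Fitt}
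\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\begin{abstract}
Let $R$ be a reduced algebra, essentially of finite type over a field $k$ of characteristic zero, which is locally a complete intersection. We prove that the Rees algebra of the module of K\"ahler differentials $\Omega_k(R)$ is Cohen-Macaulay if and only if $\Omega_k(R)$ is of linear type. No grading and no bound on the embedding dimension are assumed. This answers a question of Simis, Ulrich and Vasconcelos. The main step is to show that the Jacobian ideal of $R$ annihilates no nonzero finite module of finite projective dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a reduced algebra essentially of finite type over a perfect field $k$. Two graded algebras are attached to the module of differentials $\Omega_k(R)$. The spectrum of the symmetric algebra $\Sym(\Omega_k(R))$ is the union of the Zariski tangent spaces of $\mathrm{Spec}(R)$. The spectrum of the Rees algebra $\Rees(\Omega_k(R))$ is the closure in it of the tangent bundle of the regular locus. When the two algebras agree, $\Omega_k(R)$ is said to be of \emph{linear type}.

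In this article we determine when $\Rees(\Omega_k(R))$ is Cohen-Macaulay, for $R$ locally a complete intersection of characteristic zero. For such a ring $\Omega_k(R)$ has projective dimension at most one. It is therefore of linear type exactly when it satisfies \emph{condition $F_1$}, and in that case its Rees algebra is Cohen-Macaulay \cite{Avramov,HuSym,SVsym}. The conditions $F_t$ are recalled in Section~\ref{PrelimSection}; for $\Omega_k(R)$, condition $F_t$ says that $\edim R_\p \leq 2\dim R_\p - t$ at every non-regular prime $\p$.

For an arbitrary module of projective dimension one, the Cohen-Macaulay property of the Rees algebra does not imply $F_1$ \cite[4.7]{SUV2003}. For modules of differentials the implication was known in two cases, due respectively to Simis, Ulrich and Vasconcelos \cite[3.1]{SUV2012} and to Costantini and Dang \cite{CD}.

\begin{thm}[\cite{SUV2012,CD}]\label{known}
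Let $R$ be reduced, locally a complete intersection, and essentially of finite type over a field $k$ of characteristic zero. Suppose that $\Rees(\Omega_k(R))$ is Cohen-Macaulay. Then $\Omega_k(R)$ satisfies $F_1$, provided that one of the following holds.
\begin{itemize}
\item[(a)] $\Omega_k(R)$ satisfies $F_0$.
\item[(b)] $R$ is a standard graded complete intersection and $\Omega_k(R)$ satisfies $F_0$ away from the homogeneous maximal ideal.
\end{itemize}
\end{thm}

Simis, Ulrich and Vasconcelos asked whether the hypothesis $F_0$ is superfluous \cite[Question 3.3]{SUV2012}. Our main result, Theorem~\ref{main}, shows that it is: \emph{the Rees algebra $\Rees(\Omega_k(R))$ is Cohen-Macaulay if and only if $\Omega_k(R)$ satisfies $F_1$}. Thus both (a) and (b) can be deleted from Theorem~\ref{known}. The same theorem shows that $F_1$ already follows from a bound on the local reduction numbers of $\Omega_k(R)$, or from the finiteness of the projective dimensions of the components of its Rees algebra.

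As in \cite{SUV2012} and \cite{CD}, we localize so that $F_1$ fails only at the maximal ideal. The argument of \cite{SUV2012} then needs the embedding dimension to be exactly twice the dimension, while that of \cite{CD} needs the Euler relations. We instead construct a nonzero module of finite projective dimension which is annihilated by the Jacobian ideal, and we prove in Proposition~\ref{jacobian} that no such module exists. The tool for this is Lejeune-Jalabert's expression of the fundamental class in terms of a free resolution \cite{LJ,ALJ}.

We prove three further results. A local complete intersection of characteristic zero is regular if its module of derivations has finite projective dimension (Corollary~\ref{derivations}). For the cone over a smooth complete intersection, Serre's condition $S_2$ on the Rees algebra already implies $F_1$ (Corollary~\ref{cones}). Finally, Theorem~\ref{main} fails in every positive characteristic and every positive dimension, even for isolated singularities (Example~\ref{charp}).

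\section{Preliminaries}\label{PrelimSection}

This section fixes notation and gathers known results on differentials, Rees algebras and free resolutions. We include proofs of the last two, in the form in which they will be used. Throughout, $k$ is a perfect field and all rings are Noetherian.

Let $E$ be a finite module over a ring $R$, free at the associated primes of $R$. The \emph{Rees algebra} $\Rees(E)=\bigoplus_j \Rees_j(E)$ is the quotient of the symmetric algebra $\Sym(E)=\bigoplus_j\Sym_j(E)$ by its $R$-torsion. Its formation commutes with localization. We write $\mu(E)$ for the minimal number of generators of $E$ when $R$ is local.

\begin{defn}
A finite $R$-module $E$ of rank $e$ satisfies \emph{condition $F_t$} if $\mu(E_\p)\leq \dim R_\p+e-t$ for every prime $\p$ at which $E$ is not free.
\end{defn}

Now let $(R,\m,K)$ be a local complete intersection essentially of finite type over $k$. Set $d=\dim R$ and $e=d+\trdeg_kK$. We can write
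$$R=S/(f_1,\ldots,f_c),$$
where $S$ is the localization of a polynomial ring over $k$ at a prime ideal and $f_1,\ldots,f_c$ is a regular sequence. The module $\Omega_k(S)$ is free of rank $c+e$. If $\Theta$ is the matrix whose columns are the differentials $\dd f_1,\ldots,\dd f_c$, and $\theta$ is its image in $R$, then there is an exact sequence
\begin{equation}\label{presentation}
R^c\stackrel{\theta}{\longrightarrow}R^{c+e}\longrightarrow\Omega_k(R)\to 0.
\end{equation}
The \emph{Jacobian ideal} of $R$ is the ideal of maximal minors
$$J(R)=I_c(\theta)=\Fitt_e(\Omega_k(R)).$$
It satisfies $J(R_\p)=J(R)_\p$ for every prime $\p$. The following facts are standard; see \cite{Kunz}, and \cite[proof of 2.3]{SUV1997} for part (c).

\begin{prop}\label{basic}
With notation as above:
\begin{itemize}
\item[(a)] $\mu(\Omega_k(R))=\edim R+\trdeg_kK$, and $R$ is regular if and only if $J(R)=R$.
\item[(b)] If $R$ is reduced, then $\theta$ is injective and $\Omega_k(R)$ has rank $e$.
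\item[(c)] If $R$ is reduced, then $\Omega_k(R)$ satisfies $F_t$ if and only if $\edim R_\p\leq 2\dim R_\p-t$ for every non-regular prime $\p$.
\end{itemize}
\end{prop}

A map $\varphi\colon G\to F$ of finite free modules sends a basis of $G$ to a sequence of linear forms in $\Sym(F)$. Let $\mathbb{K}(\varphi)$ be the Koszul complex of this sequence. Its component of degree $j$ is a complex of free $R$-modules
$$\mathbb{K}(\varphi)_j\colon\quad 0\to{\textstyle\bigwedge^j}G\to{\textstyle\bigwedge^{j-1}}G\otimes F\to\cdots\to G\otimes\Sym_{j-1}(F)\to\Sym_j(F)\to0,$$
with zeroth homology $\Sym_j(\coker\varphi)$. The next result is \cite[Propositions 3 and 4]{Avramov}; see also \cite{HuSym,SVsym}.

\begin{thm}[\cite{Avramov}]\label{pd1}
Let $R$ be a Cohen-Macaulay local ring and let $E$ be a module with a finite free resolution $0\to G\stackrel{\varphi}{\to}F\to E\to0$.
\begin{itemize}
\item[(a)] If $E$ satisfies $F_0$, then the linear forms given by $\varphi$ form a regular sequence. Hence $\mathbb{K}(\varphi)$ is acyclic and $\Sym(E)$ is Cohen-Macaulay.
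\item[(b)] $E$ satisfies $F_1$ if and only if $\Sym(E)=\Rees(E)$.
\end{itemize}
\end{thm}

Suppose that $(R,\m)$ is local of dimension $d\geq1$ with infinite residue field, and that $E$ has rank $e\geq1$. The \emph{analytic spread} $\ell(E)=\dim\Rees(E)/\m\Rees(E)$ is at most $d+e-1$ \cite[2.2 and 2.3]{SUV2003}. A submodule $U\subseteq E$ is a \emph{reduction} if $\Rees_{r+1}(E)=U\Rees_r(E)$ for some $r\geq0$. There are reductions generated by $\ell(E)$ elements, and the least $r$ that occurs for such a reduction is the \emph{reduction number} $r(E)$. We need the following case of \cite[4.2]{SUV2003}.

\begin{prop}[\cite{SUV2003}]\label{reduction}
Let $R$ be a reduced quotient of a regular local ring $S$ with infinite residue field, and assume $d=\dim R\geq1$. Let $E$ be a finite $R$-module of rank $e\geq1$. If $\Rees(E)$ is Cohen-Macaulay, then $r(E)\leq\ell(E)-e\leq d-1$.
\end{prop}

\emph{Proof}. Write $\Rees=\Rees(E)$ and $s=\ell(E)$. A reduction $U$ generated by $s$ elements makes $\Rees$ a finite graded module over $Q=S[Y_1,\ldots,Y_s]$. This module is perfect, say of grade $h$. If $\mathbb{L}$ is its minimal graded free resolution, then $\Hom_Q(\mathbb{L},Q(-s))$ is the minimal resolution of $W=\Ext^h_Q(\Rees,Q(-s))$. The associated primes of $W$ are among those of $\Rees$. Hence $W$ embeds in $\bigoplus_\p W_\p$, where $\p$ ranges over the minimal primes of $R$.

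For such a prime, $R_\p$ is a field and $U_\p=E_\p$. Thus $\Rees_\p$ is the quotient of $Q_\p$ by a regular sequence consisting of elements of degree zero and $s-e$ linear forms. It follows that $W_\p\cong\Rees_\p(-e)$, so $W_j=0$ for $j<e$. All the modules in the minimal resolution of $W$ are therefore generated in degrees at least $e$. Dually, all the modules in $\mathbb{L}$ are generated in degrees at most $s-e$. In particular this holds for the $Q$-module $\Rees$, and so $\Rees_{s-e+1}=U\Rees_{s-e}$. $\blacksquare$\\

We turn to the fundamental class. Let $(S,\n,K)$ be the localization of a polynomial ring over $k$ at a prime ideal. Assume $m=\dim S\geq1$ and write $\Omega^i=\bigwedge^i\Omega_k(S)$. Let $M$ be an $S$-module of finite length, and let
$$\mathbb{F}\colon\quad 0\to F_m\stackrel{\varphi_m}{\longrightarrow}F_{m-1}\to\cdots\to F_1\stackrel{\varphi_1}{\longrightarrow}F_0$$
be a finite free resolution of $M$, not necessarily minimal, with chosen bases. Differentiating each entry of $\varphi_i$ gives a matrix $\dd\varphi_i$ of $1$-forms. We multiply such matrices using the wedge product, and we set
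$$a(\mathbb{F})=\dd\varphi_1\,\dd\varphi_2\cdots\dd\varphi_m\in\Hom_S(F_m,F_0)\otimes\Omega^m.$$
Since $\Ext^m_S(M,M)$ is a quotient of $\Hom_S(F_m,F_0)$, this matrix has a class
$$\alpha(M)\in\Ext^m_S(M,M)\otimes\Omega^m.$$
Up to sign, it is the $m$th power of the Atiyah class of $M$. Its nonvanishing comes from Lejeune-Jalabert's residue formula \cite{LJ}; see also \cite{ALJ,LW}.

\begin{prop}[\cite{LJ,ALJ}]\label{fundamental}
The class $\alpha(M)$ does not depend on the resolution or on the bases. If $k$ has characteristic zero and $M\neq0$, then $\alpha(M)\neq0$.
\end{prop}

\emph{Proof}. Let $(\mathbb{F}',\varphi')$ be a second such resolution of $M$, and let $u\colon\mathbb{F}\to\mathbb{F}'$ lift the identity. Differentiating $\varphi_i'u_i=u_{i-1}\varphi_i$ gives
$$\dd\varphi_i'\,u_i-u_{i-1}\,\dd\varphi_i=\dd u_{i-1}\,\varphi_i-\varphi_i'\,\dd u_i.$$
A telescoping sum then yields
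$$a(\mathbb{F}')u_m-u_0a(\mathbb{F})=\sum_{i=1}^m\dd\varphi_1'\cdots\dd\varphi_{i-1}'\,\big(\dd u_{i-1}\,\varphi_i-\varphi_i'\,\dd u_i\big)\,\dd\varphi_{i+1}\cdots\dd\varphi_m.$$
From $\varphi_j\varphi_{j+1}=0$ we get $\varphi_j\,\dd\varphi_{j+1}=-\dd\varphi_j\,\varphi_{j+1}$, and likewise for $\varphi'$. These identities move the undifferentiated factor $\varphi_i$ to the far right, and $\varphi'_i$ to the far left. The sum therefore has the form $A\varphi_m+\varphi_1'B$, and so it represents zero in $\Ext^m_S(M,M)\otimes\Omega^m$. This proves the first assertion.

Let $H=H^m_\n(S)$. Right exactness of $\Ext^m_S(M,-)$ and local duality give isomorphisms
$$\Ext^m_S(M,N)\cong\Ext^m_S(M,S)\otimes N\cong\Hom_S(M,H)\otimes N,$$
natural in the finite length modules $M$ and $N$. For $N=M$, evaluation defines a map $\tr_M\colon\Ext^m_S(M,M)\to H$. By naturality,
\begin{equation}\label{cyclic}
\tr_M(b\circ g)=\tr_N(g\circ b)\quad\text{for } g\in\Hom_S(M,N)\text{ and } b\in\Ext^m_S(N,M).
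\end{equation}
Set $\gamma(M)=(\tr_M\otimes1)(\alpha(M))\in H\otimes\Omega^m$.

We claim that $\gamma$ is additive on exact sequences $0\to M'\to M\to M''\to0$. Given resolutions $\mathbb{F}'$ and $\mathbb{F}''$ of $M'$ and $M''$, the horseshoe lemma provides a resolution $\mathbb{F}$ of $M$ with $F_i=F_i'\oplus F_i''$ and block upper triangular differentials. The inclusion $\iota\colon\mathbb{F}'\to\mathbb{F}$ and the projection $\pi\colon\mathbb{F}\to\mathbb{F}''$ are maps of complexes, and
$$a(\mathbb{F})=\begin{pmatrix}a(\mathbb{F}')&*\\0&a(\mathbb{F}'')\end{pmatrix}=\iota_0b'+b''\pi_m,\qquad b'=\begin{pmatrix}a(\mathbb{F}')&*\end{pmatrix},\quad b''=\begin{pmatrix}0\\a(\mathbb{F}'')\end{pmatrix}.$$
Since $b'\iota_m=a(\mathbb{F}')$ and $\pi_0b''=a(\mathbb{F}'')$, equation (\ref{cyclic}) gives $\gamma(M)=\gamma(M')+\gamma(M'')$, as claimed. Consequently $\gamma(M)=\mathrm{length}(M)\cdot\gamma(K)$.

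Finally, resolve $K$ by the Koszul complex on a regular system of parameters $x_1,\ldots,x_m$. The map $\tr_K$ identifies $\Ext^m_S(K,K)$ with the socle of $H$, so
$$\gamma(K)=m!\;\sigma\otimes\dd x_1\wedge\cdots\wedge\dd x_m$$
for a generator $\sigma$ of that socle. Since $K$ is separable over $k$, the forms $\dd x_1,\ldots,\dd x_m$ are part of a basis of $\Omega_k(S)$. Hence $\gamma(M)\neq0$ if $k$ has characteristic zero and $M\neq0$. $\blacksquare$\\

\section{Cohen-Macaulay Rees algebras of differentials}\label{MainSection}

The proof of Theorem~\ref{main} rests on the following property of the Jacobian ideal. When $M$ is the quotient of $R$ by a system of parameters, it follows from the theorem of Scheja and Storch that the Jacobian determinant of an Artinian complete intersection of characteristic zero is nonzero \cite{SS}.

\begin{prop}\label{jacobian}
Let $R$ be a local complete intersection essentially of finite type over a field $k$ of characteristic zero. If $M$ is a nonzero finite $R$-module of finite projective dimension, then $J(R)M\neq0$.
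\end{prop}

\emph{Proof}. After localizing at a minimal prime of the support of $M$, we may assume that $M$ has finite length. Write $R=S/(f_1,\ldots,f_c)$ as in Section~\ref{PrelimSection}. Let $d=\dim R$, so that $m=\dim S=d+c$. If $c=0$ then $J(R)=R$, so we may assume $c\geq1$. By the Auslander-Buchsbaum formula, $M$ has a resolution
$$0\to R^{b_d}\to\cdots\to R^{b_1}\to R^{b_0}\to M\to0.$$
It splits into exact sequences $0\to M_{i+1}\to R^{b_i}\to M_i\to0$, with $M_0=M$ and $M_d=R^{b_d}$.

We use it to build an $S$-free resolution of $M$. Let $\mathbb{C}$ be the Koszul complex of $f_1,\ldots,f_c$ over $S$, so that $\mathbb{C}^{\oplus b_i}$ resolves $R^{b_i}$. Start with the resolution $\mathbb{C}^{\oplus b_d}$ of $M_d$. Given a resolution of $M_{i+1}$, lift the inclusion $M_{i+1}\to R^{b_i}$ to a map from this resolution to $\mathbb{C}^{\oplus b_i}$; the mapping cone resolves $M_i$. We end with a resolution $(\mathbb{F},\varphi)$ of $M$ of length $d+c=m$, in which
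$$F_q=\bigoplus_{i=0}^dC_{q-i}^{\oplus b_i}.$$
Give $F_q$ the standard Koszul bases, and say that the basis elements of the $i$th summand have \emph{level} $i$. The differential never raises the level. Its level-preserving part is the Koszul differential up to sign, so every entry of $\varphi_q$ between basis elements of the same level is $0$ or $\pm f_j$ for some $j$.

An entry of $a(\mathbb{F})=\dd\varphi_1\cdots\dd\varphi_m$ is a sum of terms
\begin{equation}\label{path}
\dd(\varphi_1)_{v_0v_1}\wedge\dd(\varphi_2)_{v_1v_2}\wedge\cdots\wedge\dd(\varphi_m)_{v_{m-1}v_m},
\end{equation}
where $v_q$ is a basis element of $F_q$. In a nonzero term, the levels of $v_m,v_{m-1},\ldots,v_0$ form a nonincreasing sequence in $\{0,\ldots,d\}$. The level therefore drops at most $d$ times, and it stays constant in at least $m-d=c$ of the $m$ steps. Each of these steps contributes a factor $\pm\dd f_j$ to (\ref{path}), and no $\dd f_j$ can occur twice. Hence every nonzero term lies in
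$$\dd f_1\wedge\cdots\wedge\dd f_c\wedge\Omega^d\subseteq I_c(\Theta)\,\Omega^m.$$
It follows that $\alpha(M)\in I_c(\Theta)\big(\Ext^m_S(M,M)\otimes\Omega^m\big)$.

If $J(R)M=0$, then $I_c(\Theta)$ annihilates $M$, and hence also $\Ext^m_S(M,M)$. Thus $\alpha(M)=0$, contrary to Proposition~\ref{fundamental}. $\blacksquare$\\

The next lemma supplies the modules to which Proposition~\ref{jacobian} will be applied. It concerns the first symmetric power that can have torsion.

\begin{lemma}\label{power}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq1$. Let $E$ be a finite $R$-module of rank $e$ and projective dimension at most one, such that $E_\p$ satisfies $F_1$ for every prime $\p\neq\m$. Let $\tau$ be the torsion submodule of $\Sym_d(E)$.
\begin{itemize}
\item[(a)] $\Sym_d(E)$ has finite projective dimension, $\tau$ has finite length, and $\Fitt_e(E)\,\tau=0$.
\item[(b)] If $\mu(E)\geq d+e$, then $\tau\neq0$.
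\item[(c)] If $U\subseteq E$ is generated by $d+e-1$ elements and $E/U$ has finite length, then $\Sym_d(E/U)$ has finite projective dimension.
\end{itemize}
\end{lemma}

\emph{Proof}. Let $0\to G\stackrel{\varphi}{\to}F\to E\to0$ be a minimal free resolution. We will use the acyclicity lemma \cite[1.4.23]{BH} twice: over a local ring of depth $d$, a complex of finite free modules $0\to L_d\to\cdots\to L_0$ is acyclic if it is acyclic on the punctured spectrum.

(a) By Theorem~\ref{pd1}(a) and the acyclicity lemma, $\mathbb{K}(\varphi)_d$ is a free resolution of $\Sym_d(E)$. By Theorem~\ref{pd1}(b), $\tau=H^0_\m(\Sym_d(E))$, which has finite length. Since $R$ is Cohen-Macaulay, the \v{C}ech complex on a system of parameters is a flat resolution of $H=H^d_\m(R)$. Therefore
\begin{equation}\label{torsion}
\tau\cong\Tor^R_d(\Sym_d(E),H)\cong\ker(\partial\otimes H),
\end{equation}
where $\partial\colon\bigwedge^dG\to\bigwedge^{d-1}G\otimes F$ is the last map of $\mathbb{K}(\varphi)_d$.

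The map $\partial$ is the comultiplication $\bigwedge^dG\to\bigwedge^{d-1}G\otimes G$ followed by $1\otimes\varphi$. The comultiplication has a left inverse $\rho$. If $\Delta$ is a maximal minor of $\varphi$, Cramer's rule gives $\psi\colon F\to G$ with $\psi\varphi=\Delta\cdot\mathrm{id}_G$. Then $\rho(1\otimes\psi)\partial$ is multiplication by $\Delta$, so $\Delta\tau=0$ by (\ref{torsion}). These minors generate $\Fitt_e(E)$.

(b) The rank of $G$ is $\mu(E)-e\geq d$, so $\bigwedge^dG\neq0$. The entries of $\partial$ lie in $\m$, so $\partial\otimes H$ kills the socle of $\bigwedge^dG\otimes H$. This socle is nonzero, and hence $\tau\neq0$ by (\ref{torsion}).

(c) Lifting the generators of $U$ to $F$ gives a presentation
$$G'=G\oplus R^{d+e-1}\stackrel{\varphi'}{\longrightarrow}F\to E/U\to0,$$
in which $\mathrm{rank}\,G'=\mathrm{rank}\,F+d-1$. At a prime $\p\neq\m$ the map $\varphi'$ is surjective, and its kernel $N$ is free of rank $d-1$. In suitable bases, the linear forms given by $\varphi'_\p$ are the variables of $\Sym(F_\p)$ together with $d-1$ zeros. Thus the homology of $\mathbb{K}(\varphi'_\p)$ is $\bigwedge N$, with $\bigwedge^iN$ in degree $i$. Since $\bigwedge^dN=0$, the complex $\mathbb{K}(\varphi')_d$ is exact on the punctured spectrum. By the acyclicity lemma, it is a free resolution of $\Sym_d(E/U)$. $\blacksquare$\\

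We can now prove the main theorem.

\begin{thm}\label{main}
Let $k$ be a field of characteristic zero. Let $R$ be a reduced $k$-algebra essentially of finite type which is locally a complete intersection. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\Rees(\Omega_k(R))$ is Cohen-Macaulay.
\item[(ii)] $\edim R_\p\leq2\dim R_\p-1$ for every non-minimal prime $\p$; that is, $\Omega_k(R)$ satisfies $F_1$ locally.
\item[(iii)] $\Omega_k(R)$ is of linear type.
\item[(iv)] $r(\Omega_k(R_\p))\leq\dim R_\p-1$ for every non-minimal prime $\p$.
\item[(v)] $\Rees_j(\Omega_k(R))$ has finite projective dimension over $R$ for every $j$.
\end{itemize}
\end{thm}

\emph{Proof}. By Proposition~\ref{basic} and Theorem~\ref{pd1}, conditions (ii) and (iii) are equivalent and they imply (i). They also imply (v), because $\Rees_j(\Omega_k(R))$ is then resolved locally by the complex $\mathbb{K}(\theta)_j$, of length at most $j$. Proposition~\ref{reduction} shows that (i) implies (iv). It remains to see that each of (iv) and (v) implies (ii).

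Suppose that (ii) fails. Among the non-minimal primes that violate the inequality, choose one of least height and localize at it. Conditions (iv) and (v) pass to this localization. We may thus assume that $(R,\m,K)$ is local of dimension $d\geq1$, that $\edim R\geq2d$, and that $E=\Omega_k(R)$ satisfies $F_1$ on the punctured spectrum. By Proposition~\ref{basic}, $E$ has projective dimension at most one and rank $e=d+\trdeg_kK$, and
$$\mu(E)=\edim R+\trdeg_kK\geq d+e.$$
Let $\tau$ be the torsion of $\Sym_d(E)$. By Lemma~\ref{power}, it is a nonzero module of finite length annihilated by $\Fitt_e(E)=J(R)$.

Assume (v). In the exact sequence
$$0\to\tau\to\Sym_d(E)\to\Rees_d(E)\to0,$$
the middle term has finite projective dimension by Lemma~\ref{power}(a), and so does the right-hand term. Hence so does $\tau$, which contradicts Proposition~\ref{jacobian}.

Assume (iv). Since $\ell(E)\leq d+e-1$, there is a submodule $U\subseteq E$ generated by $d+e-1$ elements with $\Rees_d(E)=U\Rees_{d-1}(E)$. This means that $\Sym_d(E)=U\Sym_{d-1}(E)+\tau$. Therefore
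$$M=\Sym_d(E/U)=\Sym_d(E)/U\Sym_{d-1}(E)$$
is a quotient of $\tau$. In particular $M$ has finite length and $J(R)M=0$. The modules $M$ and $E/U$ have the same support, and $E/U\neq0$ because $\mu(E)\geq d+e$. Thus $M\neq0$ and $E/U$ has finite length. By Lemma~\ref{power}(c), $M$ has finite projective dimension. This again contradicts Proposition~\ref{jacobian}. $\blacksquare$\\

In dimension one, the implication from (iv) to (ii) is Lipman's theorem that $R$ is regular when $\Omega_k(R)$ is free modulo torsion \cite{Lipman}. The proof above uses neither that theorem nor Theorem~\ref{known}.

\begin{rem}
Reducedness is assumed only so that $\Omega_k(R)$ is generically free. If one defines $\Rees(\Omega_k(R))$ as the symmetric algebra modulo $R$-torsion without this assumption, then (i) forces $R$ to be reduced. Indeed, localizing at a minimal prime, we may assume that $R$ is Artinian, so that there is no torsion. A minimal generating set of $\Omega_k(R)$ is then a homogeneous system of parameters of $\Sym(\Omega_k(R))$, and by (i) it is a regular sequence. Hence $\Sym(\Omega_k(R))$ is a polynomial ring over $R$ and $\Omega_k(R)$ is free. In characteristic zero this implies that $R$ is a field.
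\end{rem}

\begin{cor}
Let $k$ and $R$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(a)] If $\Rees(\Omega_k(R))$ is Cohen-Macaulay, then it is locally a complete intersection and $R$ is normal.
\item[(b)] If $R$ is local of dimension $d\geq1$ with an isolated singularity, then $\Rees(\Omega_k(R))$ is Cohen-Macaulay if and only if $\edim R\leq2d-1$.
\end{itemize}
\end{cor}

\emph{Proof}. The first assertion of (a) follows from Theorems~\ref{main} and~\ref{pd1}. For the second, condition (ii) shows that the Cohen-Macaulay ring $R$ is regular in codimension one. In (b), condition (ii) needs to be checked only at the maximal ideal. $\blacksquare$\\

Proposition~\ref{jacobian} also applies to the module of derivations. K\"allstr\"om proved that a complete intersection of characteristic zero with free module of derivations is regular \cite{Kallstrom}. This is the Zariski-Lipman conjecture for complete intersections; a counterexample for general normal surfaces is given in \cite{OpenAI}. The Herzog-Vasconcelos conjecture predicts that the module of derivations is free whenever it has finite projective dimension (see \cite{MS}). For complete intersections we obtain both statements at once.

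\begin{cor}\label{derivations}
Let $R$ be a local complete intersection essentially of finite type over a field $k$ of characteristic zero. If $\Der_k(R)$ has finite projective dimension, then $R$ is regular.
\end{cor}

\emph{Proof}. Dualizing (\ref{presentation}) gives an exact sequence
$$0\to\Der_k(R)\to R^{c+e}\stackrel{\theta^*}{\longrightarrow}R^c\to M\to0.$$
The module $M$ has finite projective dimension, and it is annihilated by $\Fitt_0(M)=J(R)$. By Proposition~\ref{jacobian} we have $M=0$. Hence $J(R)=R$, and $R$ is regular. $\blacksquare$\\

For a standard graded ring in which $F_1$ can fail only at the vertex, the Cohen-Macaulay hypothesis can be weakened to Serre's condition $S_2$. The argument is independent of Proposition~\ref{jacobian}, and it works in most positive characteristics.

\begin{thm}\label{serre}
Let $R=k[X_1,\ldots,X_n]/(f_1,\ldots,f_c)$ be reduced of dimension $d\geq1$, where $f_1,\ldots,f_c$ is a regular sequence of forms with $2\leq\delta=\deg f_1\leq\cdots\leq\deg f_c$. Let $\m$ be the homogeneous maximal ideal. Assume that $\delta-1\neq0$ in $k$, and that $\Omega_k(R_\p)$ satisfies $F_1$ for every prime $\p\neq\m$. If $\Rees(\Omega_k(R))$ satisfies $S_2$, then $n\leq2d-1$, and so $\Omega_k(R)$ is of linear type.
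\end{thm}

\emph{Proof}. Suppose that $n\geq2d$, that is, $c\geq d$. Write $\Rees=\Rees(\Omega_k(R))$, let $x_i$ be the image of $X_i$ in $R$, and let $\theta$ be the transposed Jacobian matrix over $R$. Let $\mathbb{K}=\mathbb{K}(\theta)$ be the Koszul complex of the linear forms
$$\ell_j=\sum_{i=1}^n\frac{\partial f_j}{\partial X_i}(x)\,T_i\in R[T_1,\ldots,T_n],\qquad 1\leq j\leq c,$$
and denote its exterior generators by $e_1,\ldots,e_c$. We will find a nonzero element of $H^1_\m(\Rees)$ annihilated by an ideal of height at least two.

Let $H=H^d_\m(R)$. By Theorem~\ref{pd1}, the natural map $\mathbb{K}\to\Rees$ is a quasi-isomorphism away from $\m$. Its kernel is thus a complex in nonnegative homological degrees whose homology is supported at $\m$, and such a complex has no local hypercohomology in positive cohomological degrees. Since $R$ is Cohen-Macaulay, we obtain isomorphisms of $R[T]$-modules
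$$H^1_\m(\Rees)\cong\mathbb{H}^1_\m(\mathbb{K})\cong H_{d-1}(\mathbb{K}\otimes_RH).$$
Let $\sigma$ generate the socle of $H$. The element $\sigma\,e_2\wedge\cdots\wedge e_d$ is a cycle, because the coefficients of the $\ell_j$ lie in $\m$. It is not a boundary, because boundaries have positive degree in the $T_i$. It therefore defines a nonzero class $\eta\in H^1_\m(\Rees)$ with $\m\eta=0$.

Let $f_1,\ldots,f_u$ be the forms of degree $\delta$ among $f_1,\ldots,f_d$. Let $B$ be the matrix of linear forms in $k[T]$, with $u$ rows, that expresses $\ell_1,\ldots,\ell_u$ in the monomial basis of $R_{\delta-1}=k[X]_{\delta-1}$. If $a=\deg\sigma$, then $H_j=0$ for $j>a$, and the pairing $R_{\delta-1}\times H_{a-\delta+1}\to k\sigma$ is perfect. For $q\in I_u(B)$, Cramer's rule therefore gives $\varepsilon\in H_{a-\delta+1}\otimes_kk[T]$ with
$$\ell_1\varepsilon=q\sigma\qquad\text{and}\qquad\ell_2\varepsilon=\cdots=\ell_u\varepsilon=0.$$
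We also have $\ell_j\varepsilon=0$ for $u<j\leq d$, by degree reasons. So the boundary of $\varepsilon\,e_1\wedge\cdots\wedge e_d$ is $q\sigma\,e_2\wedge\cdots\wedge e_d$. This shows that the ideal $\mathfrak{a}=(\m,I_u(B))\Rees$ annihilates $\eta$. Since $H^0_\m(\Rees)=0$, we conclude that
$$H^1_{\mathfrak{a}}(\Rees)\cong H^0_{\mathfrak{a}}(H^1_\m(\Rees))\neq0.$$
As $\Rees$ satisfies $S_2$, this forces $\mathrm{ht}\,\mathfrak{a}\leq1$. The ideal $\m\Rees$ has positive height, so some minimal prime of $\m\Rees$ contains $I_u(B)$.

Grade $\Rees$ by $\deg x_i=1$ and $\deg T_i=0$. This identifies $\Rees/\m\Rees$ with the subring of $\Rees$ generated over $k$ by the images of the $T_i$. A minimal prime of a subring is the contraction of a minimal prime of the whole ring. Hence some minimal prime of $\Rees$ contains $I_u(B)$. In other words, there is a minimal prime $\p$ of $R$ such that $I_u(B)$ maps to zero in $\Rees_\p=\Sym(\Omega_k(L))$, where $L$ is the field $R_\p$.

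The Euler derivation induces an $L$-algebra map $\Rees_\p\to L$ with $T_i\mapsto x_i$. It follows that the rows of $B(x)$ are linearly dependent over $L$. Thus there are $\lambda_1,\ldots,\lambda_u\in L$, not all zero, such that
$$\sum_{j=1}^u\lambda_j\sum_{i=1}^nx_i\,\frac{\partial f_j}{\partial X_i}(X)=0\quad\text{in } L[X_1,\ldots,X_n].$$
Differentiate with respect to $X_h$, set $X=x$, and apply Euler's relation to $\partial f_j/\partial X_h$. This gives
$$(\delta-1)\sum_{j=1}^u\lambda_j\,\frac{\partial f_j}{\partial X_h}(x)=0\quad\text{for } 1\leq h\leq n.$$
But $\delta-1\neq0$ in $k$, and $\theta\otimes L$ is injective by Proposition~\ref{basic}(b). This contradiction shows that $n\leq2d-1$. The last assertion now follows from Theorem~\ref{pd1}(b). $\blacksquare$\\

The equivalence of the last two conditions in the next corollary is due to Costantini and Dang \cite{CD}.

\begin{cor}\label{cones}
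Let $k$ be a field of characteristic zero, and let $R$ be the homogeneous coordinate ring of a smooth non-degenerate complete intersection of dimension $r$ in $\mathbb{P}^N_k$. The following conditions are equivalent: $\Rees(\Omega_k(R))$ satisfies $S_2$; $\Rees(\Omega_k(R))$ is Cohen-Macaulay; $N\leq2r$.
\end{cor}

\emph{Proof}. The ring $R$ is regular away from its vertex, where it has dimension $r+1$ and embedding dimension $N+1$. Apply Theorems~\ref{serre} and~\ref{main}. $\blacksquare$\\

The following example shows that characteristic zero cannot be omitted from Theorem~\ref{main} or from Proposition~\ref{jacobian}.

\begin{example}\label{charp}
Let $k$ have characteristic $p>0$ and let $d\geq1$. Let $(R,\m)$ be the local ring at the origin of $k[X_1,\ldots,X_{2d}]/(f_1,\ldots,f_d)$, where
$$f_j=X_{d+j}^p+\sum_{l=1}^dX_l^p\,X_{j+l-1}.$$
Then $R$ is a complete intersection of dimension $d$ and embedding dimension $2d$, and $x_1,\ldots,x_d$ is a system of parameters. The symmetric algebra of $\Omega_k(R)$ is defined in $R[T_1,\ldots,T_{2d}]$ by the linear forms
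$$\ell_j=\sum_{l=1}^dx_l^p\,T_{j+l-1}.$$
In particular $J(R)$ is contained in the parameter ideal $(x_1^p,\ldots,x_d^p)$.

Let $\p\neq\m$ be a prime, and let $l$ be the least index with $x_l\notin\p$. Modulo $\p$, rows $l,\ldots,l+d-1$ of $\theta$ form a triangular matrix with $x_l^p$ on the diagonal. Hence $R$ is an isolated singularity, and $\Omega_k(R)$ satisfies $F_0$ but not $F_1$. By Theorem~\ref{pd1}(a), $\ell_1,\ldots,\ell_d$ is a regular sequence.

Let $D$ be the determinant of the $d\times d$ Hankel matrix $(T_{j+l-1})$. By linkage \cite{PS}, the ideal
$$\mathfrak{b}=(\ell_1,\ldots,\ell_d):(x_1^p,\ldots,x_d^p)=(\ell_1,\ldots,\ell_d,D)$$
is Cohen-Macaulay of height $d$. None of its associated primes contains $\m$, because $(\m,D)$ has height $d+1$. Away from $\m$, the ring $R[T]/\mathfrak{b}$ agrees with the symmetric algebra of the locally free module $\Omega_k(R)$. Therefore $R[T]/\mathfrak{b}$ is $R$-torsion-free and equals $\Rees(\Omega_k(R))$. So the Rees algebra is Cohen-Macaulay, although $\Omega_k(R)$ is not of linear type.
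\end{example}

We do not know whether, in characteristic zero, condition $S_2$ on $\Rees(\Omega_k(R))$ implies $F_1$ for every reduced local complete intersection. The proof of Theorem~\ref{main} uses the Cohen-Macaulay property only to bound the reduction number, but the proof of that bound needs more than $S_2$. The proof of Theorem~\ref{serre}, in turn, relies on the grading.

\end{document}
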